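\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ty}{\tilde y}
\newcommand{\ts}{\tilde s}
\newcommand{\ta}{\tilde a}
\newcommand{\ttau}{\tilde\tau}
\newcommand{\tB}{\tilde B}
\newcommand{\tM}{\tilde M}
\newcommand{\lo}{\underline z}
\newcommand{\hi}{\overline z}

\begin{document}
\title{Equilibrium Uniqueness in Multi-Prize Lottery Contests\\ with Private Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a nested lottery contest, several prizes are awarded by successive Tullock lotteries. We study this contest when valuations, production functions and costs are private information, drawn independently from a common distribution. Under standard concavity and boundedness assumptions, there is exactly one Bayesian Nash equilibrium, for every number of players, every prize schedule and every type distribution. The equilibrium is pure and symmetric. The monotonicity condition behind the single-prize uniqueness theorems can fail with several prizes, and we replace it by a weaker property derived from total positivity. We also show that uniqueness can fail when different types do not value the prizes proportionally.
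\end{abstract}

\section{Introduction}\label{sec:intro}

Many competitions reward more than one contestant. Firms promote several employees, agencies fund several proposals, and universities sort applicants into tiers. Performance in these competitions is measured with noise, and contestants rarely know the costs or the valuations of their rivals.

The standard model of a noisy multi-prize competition is the nested lottery contest of Clark and Riis (1996, 1998). The first prize is awarded by a Tullock lottery, its winner is removed, the second prize is awarded by a lottery among the others, and so on. A designer who compares prize schedules in this model needs each schedule to deliver a single prediction. Under private information this is known for a single prize. To our knowledge, it has remained open for general prize schedules, even among symmetric equilibria.

In this paper, we settle the question for independent and identically distributed types. A type specifies a valuation, a concave production function and a convex cost function. Types may be multidimensional, and their distribution may be discrete, continuous or neither. Theorem~\ref{thm:main} shows that every nonincreasing prize schedule yields exactly one Bayesian Nash equilibrium, where asymmetric and mixed profiles are allowed as candidates.

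We first show that every equilibrium is pure and symmetric, and that an equilibrium exists (Propositions~\ref{prop:sym} and~\ref{prop:exist}). The main task is to compare two symmetric strategies. With a single prize, changes in output and changes in marginal return have opposite signs on average over types. With several prizes this is false (Example~\ref{ex:rosen}). We prove instead that they always have opposite signs for \emph{some} types (Propositions~\ref{prop:finite} and~\ref{prop:general}). These types are found by counting the crossings of the two performance distributions and applying a determinant inequality for totally positive matrices.

We also show that the result relies on all types valuing the prizes proportionally. Without this assumption there can be two symmetric equilibria (Theorem~\ref{thm:tight}).

Our paper belongs to the literature on the foundations of nested lottery contests. Fu and Lu (2012) derive the model from a noisy ranking of performances. Fu, Wu and Zhu (2022) identify the concavity of payoffs and establish equilibrium existence, treating incomplete information as well. We prove existence under our assumptions only to be self-contained. The closest work is Fu, Wu and Zhu (2023), who obtain uniqueness for identical players and, under further restrictions, for players with commonly known differences. Identical players correspond to a degenerate type distribution in our model.

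The paper is also related to single-prize contests with private information, studied by Fey (2008) and Ryvkin (2010), among others. Ewerhart (2014) proves uniqueness with a continuum of types. Ewerhart and Quartieri (2020) prove it for a wide class of information structures, including asymmetric and correlated ones that we do not cover. These results build on the monotonicity method of Rosen (1965) and Goodman (1980). Our substitute is the $P$-function property of Mor\'e and Rheinboldt (1973), a nonlinear form of the condition of Gale and Nikaido (1965). For multi-prize contests without noise, Moldovanu and Sela (2001) obtain the symmetric equilibrium in closed form. No such formula is available here.

We proceed as follows. Section~\ref{sec:example} describes a feedback loop that threatens uniqueness. Section~\ref{sec:model} sets up the model, and Section~\ref{sec:eqm} derives the main theorem. Section~\ref{sec:tight} examines its tightness and some extensions. The longer proofs are in Appendix~\ref{sec:app}.

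\section{A motivating example}\label{sec:example}

Consider a large field of players with three equally likely types: strong, middle and weak. A player with output $s$ finishes at an exponentially distributed time with rate $s$, and earlier finishers rank higher. Let $\tau(u)$ be the time at which a share $u$ of the field has not yet finished. A unit prize for beating this cutoff is won with probability $1-e^{-s\tau(u)}$, so its marginal return is $\tau(u)e^{-s\tau(u)}$.

We compare two strategies, which give the three types the outputs
\[
y=(L^2,\ L,\ 1)\qquad\text{and}\qquad \ty=(2L^2,\ L/2,\ 4).
\]
Table~\ref{tab} reports three cutoffs under each strategy, asymptotically as $L\to\infty$. For one type at each cutoff, it also reports the factors by which her output and her marginal return change from $y$ to $\ty$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cc||c|cc}
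$u$ & $\tau(u)/\log 2$ & $\ttau(u)/\log 2$ & Type & Output factor & Return factor\\\hline
$5/6$ & $1/L^2$ & $1/(2L^2)$ & middle & $1/2$ & $1/2$\\
$1/2$ & $1/L$ & $2/L$ & weak & $4$ & $2$\\
$1/6$ & $1$ & $1/4$ & strong & $2$ & $\infty$
\end{tabular}
\caption{A feedback loop among three types}\label{tab}
\end{table}

The three rows form a loop. When strong players work harder, the top cutoff moves further out of reach and discourages middle players. The median cutoff then becomes easier, which encourages weak players. The bottom cutoff then becomes more demanding, which pushes strong players to work harder. In every row, output and marginal return move in the same direction, as they must if both strategies are equilibria under convex costs.

Under a common prize schedule, however, each type responds to all cutoffs at once. The question is whether some schedule can sustain this loop, or a longer one with more types and more cutoffs. We show that none can.

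\section{Model}\label{sec:model}

\paragraph{Players and prizes} There are $n\ge2$ risk-neutral players and prizes $V_1\ge\dots\ge V_n=0$, with $V_1>0$. Setting $V_n=0$ is a normalization.

\paragraph{Types} Each player privately observes her type $\theta$. Types are drawn independently from the same probability space $\Theta$. Type $\theta$ has a valuation $w(\theta)>0$, a production function $f(\cdot,\theta)$ and a cost function $C(\cdot,\theta)$, all measurable in $\theta$. Both functions are continuous and strictly increasing on $[0,\infty)$ and vanish at $0$. The function $f(\cdot,\theta)$ is concave and $C(\cdot,\theta)$ is convex. We assume that there is $\bar y<\infty$ such that
\begin{equation}\label{eq:bound}
f(x,\theta)\le\bar y\quad\text{whenever}\quad C(x,\theta)\le w(\theta)V_1 .
\end{equation}
For instance, \eqref{eq:bound} holds if $f$ and $C$ do not depend on $\theta$ and valuations are bounded.

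\paragraph{Contest technology} Players choose efforts $x_i\ge0$ simultaneously, which produce outputs $y_i=f(x_i,\theta_i)$. The prizes are awarded in order. Each goes to one of the remaining players with probability proportional to her output, or uniformly if all remaining outputs are zero. Equivalently, by memorylessness, players finish at independent exponential times with rates $y_i$ and are ranked by finishing time. Players with zero output never finish and are ranked last in random order.

\paragraph{Payoff and equilibrium} A player of type $\theta$ who exerts effort $x$ and is ranked $k$th receives $w(\theta)V_k-C(x,\theta)$. Efforts that cost more than $w(\theta)V_1$ are strictly dominated. We may therefore let type $\theta$ choose an output $s$ from a nondegenerate compact interval $Y(\theta)\subseteq[0,\bar y]$ containing $0$. She maximizes her expected prize minus
\[
c(s,\theta)=C\bigl(f^{-1}(s,\theta),\theta\bigr)/w(\theta),
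\]
which is continuous, strictly increasing and convex in $s$.

An \emph{equilibrium} is a profile of measurable, possibly mixed, strategies in which almost every type of every player acts optimally. Strategies that agree almost surely are identified. We regard pure strategies as random variables on $\Theta$ and call one \emph{positive} if it takes values in $(0,\bar y]$.

\section{Equilibrium analysis}\label{sec:eqm}

Fix any strategy profile. Let $B_j(t)=\E e^{-y_jt}$ be the probability that player $j$ has not finished by time $t$, and let $r_i(t)$ be the expected prize of player $i$ if she finishes at time $t$. The function $r_i$ is nonincreasing and is a polynomial in $(B_j)_{j\ne i}$. Since outputs are bounded, all these functions are analytic. An output $s>0$ earns the expected prize
\[
U_i(s)=\int_0^\infty se^{-st}r_i(t)\,dt=V_1-\int_0^\infty e^{-st}|r_i'(t)|\,dt ,
\]
with marginal return
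\[
M_i(s)=U_i'(s)=\int_0^\infty te^{-st}|r_i'(t)|\,dt .
\]
We extend $U_i$ and $M_i$ to $s=0$ by taking limits. By Lemma~\ref{lem:br} in the Appendix, an optimal output $s$ of type $\theta$ satisfies
\begin{equation}\label{eq:foc}
M_i(s)(s'-s)\le c(s',\theta)-c(s,\theta)\qquad\text{for all } s'\in Y(\theta).
\end{equation}

\begin{prop}\label{prop:sym}
In every equilibrium, all players use the same pure strategy, and this strategy is positive.
\end{prop}

\begin{prop}\label{prop:exist}
An equilibrium exists.
\end{prop}

It remains to compare symmetric profiles. Define the polynomial
\[
R(u)=\sum_{k=1}^nV_k\binom{n-1}{k-1}(1-u)^{k-1}u^{n-k}.
\]
This is the expected prize of a player who beats each rival independently with probability $u$. Its derivative
\begin{equation}\label{eq:R}
R'(u)=(n-1)\sum_{k=1}^{n-1}(V_k-V_{k+1})\binom{n-2}{k-1}(1-u)^{k-1}u^{n-1-k}
\end{equation}
is positive on $(0,1)$. For a positive strategy $y$, the function $B_y(t)=\E e^{-yt}$ is a decreasing bijection from $(0,\infty)$ to $(0,1)$. Its inverse $\tau_y$ is the cutoff of Section~\ref{sec:example}. When all rivals use $y$, we have $r_i=R(B_y)$, and the marginal return is
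\begin{equation}\label{eq:M}
M_y(s)=\int_0^1\tau_y(u)\,e^{-s\tau_y(u)}\,dR(u).
\end{equation}
This function is continuous and strictly decreasing on $(0,\infty)$, and it depends only on the law of $y$. Given two strategies $y$ and $\ty$, we write $B,\tau,M$ and $\tB,\ttau,\tM$ for the corresponding objects.

If both strategies are equilibria, adding the two instances of \eqref{eq:foc} gives
\begin{equation}\label{eq:co}
(\ty-y)\bigl(\tM(\ty)-M(y)\bigr)\ge0\qquad\text{almost surely}.
\end{equation}
Costs no longer appear in \eqref{eq:co}. Accordingly, the next two results apply to arbitrary random variables with values in $(0,\bar y]$. Put $\tau_-=\min(\tau,\ttau)$, $\tau_+=\max(\tau,\ttau)$ and
\[
\kappa(y,\ty)=\int_0^1\Bigl(1-\frac{\tau_-}{\tau_+}\Bigr)\tau_-^2\,e^{-\bar y\tau_+}\,dR .
\]
This number is finite, and it is positive unless $B\equiv\tB$.

\begin{prop}\label{prop:finite}
Let $y$ and $\ty$ take finitely many values in $(0,\bar y]$, with $\Pr(y\ne\ty)>0$. Then $(y,\ty)$ takes with positive probability a value $(s,\ts)$ such that $s\ne\ts$ and
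\begin{equation}\label{eq:P}
(\ts-s)\bigl(\tM(\ts)-M(s)\bigr)\le-\kappa(y,\ty)\,(\ts-s)^2 .
\end{equation}
\end{prop}

To see the idea, suppose that $\ttau\le\tau$ everywhere, with strict inequality somewhere. Take the type whose output rises by the largest factor, say from $s$ to $\ts$. No cutoff can shrink by more than this factor, so $\ts\ttau\ge s\tau$. Hence $\ttau e^{-\ts\ttau}\le\tau e^{-s\tau}$ at every cutoff, and her marginal return falls.

In the example of Section~\ref{sec:example}, however, $\tau$ and $\ttau$ cross. When there are $k$ crossings, we select $k+1$ types, one for each range of cutoffs. They are ordered by output, they move in alternating directions, and each moves by at least as large a factor as the cutoffs in her range. We then construct weights under which their marginal returns move against their outputs at every cutoff simultaneously. The weights do not involve $R$, which is why the prize schedule is unrestricted.

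The margin $\kappa$ allows us to pass to arbitrary type distributions, for which there may be infinitely many crossings.

\begin{prop}\label{prop:general}
If $y$ and $\ty$ take values in $(0,\bar y]$ and satisfy \eqref{eq:co}, then $y=\ty$ almost surely.
\end{prop}

\begin{thm}\label{thm:main}
For every number of players, every prize schedule and every type distribution as in Section~\ref{sec:model}, the contest has exactly one equilibrium. It is pure and symmetric, and almost every type exerts positive effort.
\end{thm}

\begin{proof}
An equilibrium exists by Proposition~\ref{prop:exist}. By Proposition~\ref{prop:sym}, any two equilibria are given by positive strategies $y$ and $\ty$. These satisfy \eqref{eq:co}, so they coincide by Proposition~\ref{prop:general}.
\end{proof}

\section{Tightness and discussion}\label{sec:tight}

\subsection{Tightness}

In our model, type $\theta$ values rank $k$ at $w(\theta)V_k$. If types may instead care about different parts of the ranking, the loop of Section~\ref{sec:example} can be sustained.

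\begin{thm}\label{thm:tight}
Suppose that each type may value the ranks by her own nonincreasing vector. For every sufficiently large $n$ divisible by $6$, there is a contest with three equally likely types, $f(x,\theta)=x$ and convex costs that has two distinct symmetric equilibria.
\end{thm}

The proof prescribes the strategies and then recovers primitives from the first-order conditions, a device also used by Sun, Xu and Zhou (2023, Remark~1).

The next example returns to proportional valuations. It shows that Proposition~\ref{prop:general} cannot be obtained from Rosen's monotonicity inequality
\begin{equation}\label{eq:rosen}
\E\bigl[(\ty-y)(\tM(\ty)-M(y))\bigr]\le0 .
\end{equation}

\begin{example}\label{ex:rosen}
Two types have probabilities $1-p$ and $p$. Let $L=2\log(1/p)$, $y=(L,1)$ and $\ty=(2L,4)$. The cutoffs at $u=p/2$ solve
\[
(1-p)p^{2\tau-1}+e^{-\tau}=\tfrac12,\qquad (1-p)p^{4\ttau-1}+e^{-4\ttau}=\tfrac12 .
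\]
As $p\to0$, we have $\tau\to\log2$ and $\ttau\to1/4$. Therefore
\[
\frac1p\,\E\bigl[(\ty-y)(\ttau e^{-\ty\ttau}-\tau e^{-y\tau})\bigr]
=\frac L4\Bigl(\frac12-\frac1e+o(1)\Bigr)+O(1),
\]
which is positive for small $p$. Fix such a $p$, and award $m$ unit prizes. By \eqref{eq:R}, $dR$ is the $\mathrm{Beta}(n-m,m)$ distribution. It concentrates at $p/2$ as $n\to\infty$ with $m/n\to1-p/2$. The integrand in \eqref{eq:M} is bounded and continuous, so \eqref{eq:rosen} fails for large $n$.
\end{example}

\subsection{Discussion}

\paragraph{Comparative statics} Raise the valuations on a set $S$ of types, maintaining \eqref{eq:bound}. Let $y$ and $\ty$ be the old and new equilibria. If $\ty\le y$ almost surely on $S$, then adding the two instances of \eqref{eq:foc} still gives \eqref{eq:co}, because the new cost on $S$ is a fraction of the old one. Thus either the equilibrium is unchanged or a positive mass of types in $S$ works harder. In particular, raising the valuation of a single type with positive probability never lowers her effort.

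\paragraph{Random number of players} Suppose that the number of players is unobserved, independent of types, bounded and at least two. The prizes may depend on this number. Then $R$ is replaced by a mixture of the polynomials above. Propositions~\ref{prop:finite} and~\ref{prop:general} use only that $R$ is a polynomial with $R'>0$ on $(0,1)$, and zero output is excluded as before. Hence there is at most one symmetric equilibrium.

\paragraph{Player-specific distributions} Formula \eqref{eq:M} uses the fact that all players face the same cutoffs. Our argument therefore does not cover players whose types have different distributions. In particular, we make no claim about heterogeneous players under complete information.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}\setlength{\parsep}{1pt}}
\item Clark, D. J. and C. Riis (1996). A multi-winner nested rent-seeking contest. \emph{Public Choice} 87, 177--184.
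\item Clark, D. J. and C. Riis (1998). Influence and the discretionary allocation of several prizes. \emph{European Journal of Political Economy} 14, 605--625.
\item Ewerhart, C. (2014). Unique equilibrium in rent-seeking contests with a continuum of types. \emph{Economics Letters} 125, 115--118.
\item Ewerhart, C. and F. Quartieri (2020). Unique equilibrium in contests with incomplete information. \emph{Economic Theory} 70, 243--271.
\item Fey, M. (2008). Rent-seeking contests with incomplete information. \emph{Public Choice} 135, 225--236.
\item Fu, Q. and J. Lu (2012). Micro foundations of multi-prize lottery contests: A perspective of noisy performance ranking. \emph{Social Choice and Welfare} 38, 497--517.
\item Fu, Q., Z. Wu and Y. Zhu (2022). On equilibrium existence in generalized multi-prize nested lottery contests. \emph{Journal of Economic Theory} 200, 105377.
\item Fu, Q., Z. Wu and Y. Zhu (2023). On equilibrium uniqueness in generalized multi-prize nested lottery contests. \emph{Games and Economic Behavior} 139, 180--199.
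\item Gale, D. and H. Nikaido (1965). The Jacobian matrix and global univalence of mappings. \emph{Mathematische Annalen} 159, 81--93.
\item Gantmacher, F. R. and M. G. Krein (2002). \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, revised edition. AMS Chelsea.
\item Goodman, J. C. (1980). Note on existence and uniqueness of equilibrium points for concave $N$-person games. \emph{Econometrica} 48, 251.
\item Karlin, S. (1968). \emph{Total Positivity}. Stanford University Press.
\item Moldovanu, B. and A. Sela (2001). The optimal allocation of prizes in contests. \emph{American Economic Review} 91, 542--558.
\item Mor\'e, J. and W. Rheinboldt (1973). On $P$- and $S$-functions and related classes of $n$-dimensional nonlinear mappings. \emph{Linear Algebra and its Applications} 6, 45--68.
\item Rosen, J. B. (1965). Existence and uniqueness of equilibrium points for concave $N$-person games. \emph{Econometrica} 33, 520--534.
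\item Ryvkin, D. (2010). Contests with private costs: Beyond two players. \emph{European Journal of Political Economy} 26, 558--567.
\item Sun, X., J. Xu and J. Zhou (2023). Effort discrimination and curvature of contest technology in conflict networks. arXiv preprint.
\end{list}}

\appendix
\section{Appendix}\label{sec:app}

\subsection{Preliminary results}

The first lemma deals with the possible discontinuity of payoffs at zero output.

\begin{lem}\label{lem:br}
The function $U_i-c(\cdot,\theta)$ has a unique maximizer $s$ on $Y(\theta)$, and $s$ satisfies \eqref{eq:foc}. No other output or mixture of outputs is optimal for type $\theta$. If $s>0$, then $s$ is optimal. If $r_i$ is constant, then $s=0$.
\end{lem}

\begin{proof}
The function is continuous. It is strictly concave if $r_i$ is not constant, and strictly decreasing otherwise. It equals the true payoff at positive outputs. At zero it is at least the true payoff, because $U_i(0)=r_i(\infty)$ is the expected prize of a player who never finishes but wins all ties. Hence its maximum is the supremum of the true payoff, and the claims about optimality follow. Finally, for $\lambda\in(0,1]$,
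\[
U_i(s+\lambda(s'-s))-U_i(s)\le c(s+\lambda(s'-s),\theta)-c(s,\theta)\le\lambda\bigl(c(s',\theta)-c(s,\theta)\bigr).
\]
Dividing by $\lambda$ and letting $\lambda\downarrow0$ gives \eqref{eq:foc}. In particular, $M_i(s)$ is finite even if $s=0$.
\end{proof}

The second lemma supplies the weights for Proposition~\ref{prop:finite}. We use the classical fact that
\begin{equation}\label{eq:TP}
\det\bigl[e^{-\eta_jt_i}\bigr]_{i,j=1}^m>0\quad\text{whenever } t_1<\dots<t_m \text{ and } \eta_1>\dots>\eta_m;
\end{equation}
see Karlin (1968). It implies that a nontrivial sum of $m$ exponentials has at most $m-1$ real zeros.

\begin{lem}\label{lem:exp}
Let $\eta_0>\dots>\eta_k>0$ and $0=t_0<t_1<\dots<t_k<t_{k+1}=\infty$. There are $b_0,\dots,b_k>0$ such that $H(t)=\sum_{j=0}^k(-1)^jb_je^{-\eta_jt}$ satisfies, for each $l$ and each finite $t\in[t_l,t_{l+1}]$,
\begin{align}
0\le(-1)^lH(t)&\le b_le^{-\eta_lt},\label{eq:Ha}\\
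-(-1)^lH'(t)&\le b_l\eta_le^{-\eta_lt}.\label{eq:Hb}
\end{align}
\end{lem}

\begin{proof}
We first recall an inequality of Gantmacher and Krein (2002). Let $A$ be a square matrix whose minors are all positive. Write $[S\,|\,S']$ for the minor with rows $S$ and columns $S'$, and put $[S]=[S\,|\,S]$ and $[\emptyset]=1$. For distinct $j,l\notin S$, Sylvester's identity gives
\[
[S\cup\{j,l\}]\,[S]=[S\cup\{j\}]\,[S\cup\{l\}]-[S\cup\{j\}\,|\,S\cup\{l\}]\,[S\cup\{l\}\,|\,S\cup\{j\}].
\]
Thus $[S\cup\{l\}]/[S]$ decreases as $S$ grows. Consequently,
\begin{equation}\label{eq:GK}
\det A\le A_{ll}\det A^{(l)},
\end{equation}
where $A^{(l)}$ is $A$ without row $l$ and column $l$.

The case $k=0$ of the lemma is trivial. For $k\ge1$, let $H(t)$ be the determinant whose rows are $(e^{-\eta_jx})_{j=0}^k$ for $x=t,t_1,\dots,t_k$, in this order. Expansion along the first row gives the stated form, and the minors $b_j$ are positive by \eqref{eq:TP}. For $t\in(t_l,t_{l+1})$, move the first row down $l$ places. The resulting matrix $A$, indexed by $0,\dots,k$, has only positive minors. Moreover, $\det A=(-1)^lH(t)$, $A_{ll}=e^{-\eta_lt}$ and $\det A^{(l)}=b_l$. Now \eqref{eq:Ha} follows from \eqref{eq:GK}, and it extends to the endpoints by continuity.

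The function $H$ vanishes at $t_1,\dots,t_k$ and at infinity. By Rolle's theorem,
\[
-H'(t)=\sum_j(-1)^jb_j\eta_je^{-\eta_jt}
\]
has a zero $t_l'\in(t_l,t_{l+1})$ for each $l=1,\dots,k$. Put $t_0'=0$ and $t'_{k+1}=\infty$. By \eqref{eq:TP}, these $k$ zeros determine the coefficients up to a scalar. Hence $-H'$ is a positive multiple of the determinant constructed from the nodes $t_l'$, and \eqref{eq:Ha} for these nodes gives
\[
0\le-(-1)^lH'(t)\le b_l\eta_le^{-\eta_lt}\qquad\text{on }[t_l',t_{l+1}'].
\]
This proves \eqref{eq:Hb} on $[t_l',t_{l+1}]$. For $l\ge1$, the remaining interval $[t_l,t_l']$ lies in $[t_{l-1}',t_l']$, where the left side of \eqref{eq:Hb} is nonpositive.
\end{proof}

\subsection{Proofs of Propositions~\ref{prop:sym} and~\ref{prop:exist}}

\begin{proof}[Proof of Proposition~\ref{prop:sym}]
Equilibrium strategies are pure by Lemma~\ref{lem:br}. Fix two players $i$ and $j$, and evaluate $y_i$ and $y_j$ at the same type. By \eqref{eq:foc},
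\[
M_i(y_i)(y_j-y_i)+M_j(y_j)(y_i-y_j)\le0\quad\text{almost surely}.
\]
Let $P_i(t)=\E[t(y_j-y_i)e^{-y_it}]$, and define $P_j$ symmetrically. The expression inside the expectation is at least $-1$, and $|r_i'|$ is integrable. Tonelli's theorem therefore gives
\begin{equation}\label{eq:sym1}
\int_0^\infty\bigl(|r_i'|P_i+|r_j'|P_j\bigr)\,dt\le0 .
\end{equation}
Put $\varphi=B_i-B_j$. By Jensen's inequality,
\[
\frac{B_j}{B_i}=\E\Bigl[\frac{e^{-y_it}}{B_i}\,e^{-t(y_j-y_i)}\Bigr]\ge e^{-P_i/B_i}.
\]
Together with its counterpart for $j$, this yields
\begin{equation}\label{eq:jensen}
P_i\ge B_i\log\frac{B_i}{B_j}\ge\varphi,\qquad P_j\ge B_j\log\frac{B_j}{B_i}\ge-\varphi .
\end{equation}
In particular, $B_jP_i+B_iP_j\ge0$. Also, $P_i>\varphi$ and $P_j>-\varphi$ wherever $\varphi\ne0$.

Let $Z(t)$ be the number of players other than $i$ and $j$ who finish by time $t$. Define
\[
g_0=\E V_{1+Z(t)},\qquad g_1=\E V_{2+Z(t)},\qquad \rho=g_0-g_1,\qquad a_0=-g_0',\qquad a_1=-g_1'.
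\]
The functions $\rho,a_0,a_1$ are nonnegative, and $\rho'=a_1-a_0$. Since $r_i=g_0B_j+g_1(1-B_j)$,
\[
|r_i'|=a_0B_j+a_1(1-B_j)+\rho|B_j'|,
\]
and symmetrically for $r_j$. It follows from \eqref{eq:jensen} that
\begin{equation}\label{eq:sym2}
|r_i'|P_i+|r_j'|P_j\ \ge\ a_1\varphi^2+\rho\varphi\varphi'+\rho|B_j'|(P_i-\varphi)+\rho|B_i'|(P_j+\varphi).
\end{equation}
Integration by parts gives
\[
\int_0^\infty(a_1\varphi^2+\rho\varphi\varphi')\,dt=\tfrac12\rho(\infty)\varphi(\infty)^2+\tfrac12\int_0^\infty(a_0+a_1)\varphi^2\,dt .
\]
Suppose that $\varphi\not\equiv0$. Being analytic, $\varphi$ is nonzero almost everywhere. Then \eqref{eq:sym1} and \eqref{eq:sym2} force $a_0=a_1=\rho B_i'=\rho B_j'=0$. Thus $r_i$ and $r_j$ are constant, and $y_i=y_j=0$ by Lemma~\ref{lem:br}, a contradiction. Hence $\varphi\equiv0$. Then $r_i=r_j$, and Lemma~\ref{lem:br} gives $y_i=y_j$.

Finally, suppose that the common strategy equals zero with probability $p>0$. With probability $p^{n-1}$ all rivals choose zero, and then zero output earns the average prize, which is less than $V_1$. So the expected prize at zero is strictly below $U_i(0)$. A small positive output is therefore strictly better, a contradiction.
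\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
For a probability measure $\nu$ on $[0,\bar y+1]$, let $B_\nu$ be its Laplace transform, and put
\[
U_\nu(s)=\int_0^\infty se^{-st}R(B_\nu(t))\,dt\quad(s>0),\qquad U_\nu(0)=R(\nu(\{0\})).
\]
This function is continuous, nondecreasing and concave. If $\nu_N\to\nu$ weakly, then $U_{\nu_N}\to U_\nu$ on $(0,\infty)$ by dominated convergence, and locally uniformly by monotonicity. With $p=\nu(\{0\})$, we also have
\begin{equation}\label{eq:account}
\int U_\nu\,d\nu=pR(p)+\int_0^\infty|B_\nu'|R(B_\nu)\,dt=pR(p)+\int_p^1R(u)\,du .
\end{equation}

Fix $\delta\in(0,1)$. For $\nu$ supported on $[\delta,\bar y+\delta]$, let $y(\theta)$ be the unique maximizer of $U_\nu(s+\delta)-c(s,\theta)$ on $Y(\theta)$. By the maximum theorem and its measurable version, $y(\theta)$ is continuous in $\nu$ and measurable in $\theta$. Hence the map from $\nu$ to the law of $y+\delta$ is weakly continuous. By the Schauder--Tychonoff theorem it has a fixed point $\nu_\delta$, with associated strategy $y_\delta$.

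Take a sequence $\delta\to0$ along which $\nu_\delta$ converges weakly to some $\nu$. Let $y^*(\theta)$ be the maximizer of $U_\nu-c(\cdot,\theta)$, which is unique as in Lemma~\ref{lem:br}. Fix $\theta$, and let $(z,v)$ be a limit point of $\bigl(y_\delta(\theta),U_{\nu_\delta}(y_\delta(\theta)+\delta)\bigr)$. For every $\gamma>0$ and every positive $s\in Y(\theta)$, monotonicity and optimality give
\[
U_\nu(z+\gamma)\ge v\ge U_\nu(s)-c(s,\theta)+c(z,\theta).
\]
Letting $\gamma\downarrow0$ and taking the supremum over $s$, we obtain $z=y^*(\theta)$ and $v=U_\nu(z)$.

Thus $\nu$ is the law of $y^*$, and $\int U_{\nu_\delta}\,d\nu_\delta\to\int U_\nu\,d\nu$ by bounded convergence. By \eqref{eq:account}, this means that $\int_0^pR(u)\,du=pR(p)$, where $p=\nu(\{0\})$. Since $R$ is strictly increasing, $p=0$. So $y^*>0$ almost surely, and $y^*$ is a symmetric equilibrium by Lemma~\ref{lem:br}.
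\end{proof}

\subsection{Proof of Proposition~\ref{prop:finite}}

\begin{proof}
Call $(s,\ts)$ a \emph{move} if $s\ne\ts$ and $\Pr(y=s,\ \ty=\ts)>0$. Its \emph{segment} is the closed interval between $s$ and $\ts$. Write $\kappa=\kappa(y,\ty)$. If $B\equiv\tB$, then $\kappa=0$ and $M=\tM$, so every move satisfies \eqref{eq:P}.

Assume that $B\not\equiv\tB$, and suppose that no move satisfies \eqref{eq:P}. With $W(s)=M(s)+\kappa s$ and $\tilde W(s)=\tM(s)+\kappa s$, this says that
\begin{equation}\label{eq:contra}
(\ts-s)\bigl(\tilde W(\ts)-W(s)\bigr)>0\quad\text{for every move}.
\end{equation}

\medskip\noindent\emph{Step 1: clusters of moves.}
For $s\le\bar y$, we have $-M'(s)=\int\tau^2e^{-s\tau}dR\ge\kappa$, and likewise for $\tM$. So $W$ and $\tilde W$ are nonincreasing on $(0,\bar y]$. By \eqref{eq:contra}, $\tilde W>W$ on the segment of an upward move, and $\tilde W<W$ on the segment of a downward move. Segments of opposite moves are therefore disjoint. Call the connected components of the union of all segments \emph{clusters}. All moves in a cluster have the same direction.

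\medskip\noindent\emph{Step 2: ranges of cutoffs.}
The exponential sum $B-\tB$ has finitely many zeros. Let $t_1<\dots<t_k$, with $k\ge0$, be the positive zeros at which it changes sign. Put $t_0=0$ and $t_{k+1}=\infty$. The statement is symmetric in $y$ and $\ty$, so we may assume that $(-1)^l(B-\tB)\ge0$ on $(t_l,t_{l+1})$.

The functions $B$ and $\tB$ map $(t_l,t_{l+1})$ onto the same interval $Q_l$. The intervals $Q_0,\dots,Q_k$ cover $(0,1)$ up to finitely many points. For $u\in Q_l$, both $\tau(u)$ and $\ttau(u)$ lie in $(t_l,t_{l+1})$, and $(-1)^l(\tau(u)-\ttau(u))\ge0$. Define
\[
\alpha_l=\sup_{u\in Q_l}\,(-1)^l\log\frac{\tau(u)}{\ttau(u)}>0 .
\]
Call a move \emph{$l$-large} if $(-1)^l\log(\ts/s)\ge\alpha_l$. Such a move is upward for even $l$ and downward for odd $l$.

\medskip\noindent\emph{Step 3: there are distinct clusters $\Gamma_0,\dots,\Gamma_k$, ordered from right to left, such that $\Gamma_l$ contains an $l$-large move.}
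Scan the clusters from right to left. Let $\Gamma_0$ be the first one with a $0$-large move, let $\Gamma_1$ be the first one after $\Gamma_0$ with a $1$-large move, and so on. Suppose that this procedure first fails at the index $m\in\{0,\dots,k\}$.

Put $\xi_0=\infty$, $\xi_l=\max\Gamma_{l-1}$ for $1\le l\le m$, and $\xi_{m+1}=0$. Each cluster lies in one of the intervals $J_l=(\xi_{l+1},\xi_l]$, $0\le l\le m$. No move in $J_l$ is $l$-large. Indeed, the moves in $\Gamma_{l-1}$ have the wrong direction, and the other clusters in $J_l$ were passed over in the search for $\Gamma_l$.

Since there are finitely many moves, we can choose $u_l\in Q_l$ such that $a_l=\tau(u_l)$ and $\ta_l=\ttau(u_l)$ satisfy $(-1)^l(a_l-\ta_l)>0$ and
\begin{equation}\label{eq:small}
(-1)^l\log\frac{\ts}{s}<(-1)^l\log\frac{a_l}{\ta_l}\quad\text{for every move in }J_l .
\end{equation}
Note that $a_0<\dots<a_m$. Apply Lemma~\ref{lem:exp} with exponents $a_m>\dots>a_0$ and nodes $\xi_m<\dots<\xi_1$. After reversing the indices and multiplying by $(-1)^m$, we obtain $d_0,\dots,d_m>0$ such that
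\begin{equation}\label{eq:K}
K(x)=\sum_{j=0}^m(-1)^jd_je^{-a_jx}\quad\text{satisfies}\quad 0\le(-1)^lK(x)\le d_le^{-a_lx}\ \text{ on }J_l .
\end{equation}
Define $\Phi=\sum_{j=0}^m\Phi_j$, where
\[
\Phi_j(s,\ts)=(-1)^j\frac{d_j}{a_j}\bigl(e^{-\ts\ta_j}-e^{-sa_j}\bigr).
\]
Since $\tB(\ta_j)=u_j=B(a_j)$, we have $\E\,\Phi(y,\ty)=0$. Replacing $\ta_j$ by $a_j$ strictly lowers $\Phi_j$, so
\begin{equation}\label{eq:Phi}
\Phi_j(s,\ts)>-\int_s^{\ts}(-1)^jd_je^{-a_jx}\,dx .
\end{equation}
In particular, $\Phi(s,s)>0$. Now consider a move $(s,\ts)$ in $J_l$.
\begin{enumerate}
\item[(i)] If $(-1)^l(\ts-s)<0$, then $\Phi(s,\ts)>-\int_s^{\ts}K(x)\,dx\ge0$, by \eqref{eq:Phi} and the lower bound in \eqref{eq:K}.
\item[(ii)] If $(-1)^l(\ts-s)>0$, then \eqref{eq:Phi} and the upper bound in \eqref{eq:K} give
\[
\sum_{j\ne l}\Phi_j(s,\ts)\ge(-1)^l\int_s^{\ts}\bigl(d_le^{-a_lx}-(-1)^lK(x)\bigr)\,dx\ge0 .
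\]
Moreover, \eqref{eq:small} says that $(-1)^l(sa_l-\ts\ta_l)>0$, so $\Phi_l(s,\ts)>0$.
\end{enumerate}
Hence $\Phi(y,\ty)>0$ almost surely. This contradiction completes Step 3.

\medskip\noindent\emph{Step 4: weighting the selected moves.}
Choose an $l$-large move $(s_l,\ts_l)$ in each $\Gamma_l$, and let $[\zeta_l,\eta_l]$ be its segment. Then $\eta_0>\dots>\eta_k$. Take $H$ and $b_0,\dots,b_k$ from Lemma~\ref{lem:exp} for these exponents and the nodes $t_1,\dots,t_k$. Suppressing the argument $u$, define
\[
\Psi=\sum_{j=0}^k(-1)^jb_j\bigl(\ttau e^{-\ts_j\ttau}-\tau e^{-s_j\tau}\bigr).
\]
Let $\sigma_j=\tau$ for even $j$ and $\sigma_j=\ttau$ for odd $j$. We have $\ts_j=\eta_j$ for even $j$ and $s_j=\eta_j$ for odd $j$. Therefore
\[
\Psi=\ttau H(\ttau)-\tau H(\tau)-\sum_jD_j,\qquad\text{where}\quad D_j=b_j\sigma_j\bigl(e^{-\zeta_j\sigma_j}-e^{-\eta_j\sigma_j}\bigr).
\]
By the mean value theorem, $D_j\ge b_j(\eta_j-\zeta_j)\tau_-^2e^{-\bar y\tau_+}$.

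Let $u\in Q_l$ and $G=(-1)^lH$. Then $\sigma_l=\tau_+$ and $[\tau_-,\tau_+]\subset(t_l,t_{l+1})$. Since the move $(s_l,\ts_l)$ is $l$-large, $\eta_l\tau_-\ge\zeta_l\tau_+$. Using \eqref{eq:Ha}, then \eqref{eq:Hb}, and then this inequality, we get
\begin{align*}
\ttau H(\ttau)-\tau H(\tau)&=\tau_-G(\tau_-)-\tau_+G(\tau_+)\le\tau_-\bigl(G(\tau_-)-G(\tau_+)\bigr)\\
&\le\tau_-b_l\bigl(e^{-\eta_l\tau_-}-e^{-\eta_l\tau_+}\bigr)\le\frac{\tau_-}{\tau_+}D_l .
\end{align*}
Thus, for all but finitely many $u\in(0,1)$,
\[
\Psi\le-\Bigl(1-\frac{\tau_-}{\tau_+}\Bigr)\sum_jD_j\le-\Bigl(1-\frac{\tau_-}{\tau_+}\Bigr)\tau_-^2e^{-\bar y\tau_+}\sum_jb_j(\eta_j-\zeta_j).
\]
Integrate with respect to $dR$, and use \eqref{eq:M} and $\eta_j-\zeta_j=(-1)^j(\ts_j-s_j)$. The result is
\[
\sum_{j=0}^k(-1)^jb_j\bigl(\tilde W(\ts_j)-W(s_j)\bigr)\le0 .
\]
Every term of this sum is positive by \eqref{eq:contra}, a contradiction.
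\end{proof}

\subsection{Proof of Proposition~\ref{prop:general}}

We first show that a small set of types cannot sustain multiplicity on its own.

\begin{lem}\label{lem:small}
Let $\lo$ and $y$ be random variables with $0<\lo\le y\le\bar y$. There is $\varepsilon>0$ with the following property. If $\lo\le\ty\le\bar y$, $\Pr(\ty\ne y)\le\varepsilon$ and \eqref{eq:co} holds, then $\ty=y$ almost surely.
\end{lem}

\begin{proof}
Let $\omega(\beta)$ be the maximum of $\max(-R'',0)$ on $[0,\beta]$. Choose $\beta\in(0,1)$ such that
\begin{equation}\label{eq:beta}
\beta\,\omega(\beta)\le2\min_{[0,\beta]}R' .
\end{equation}
If $R'(0)>0$, this is possible by continuity. If $R'(0)=0$, then $\omega(\beta)=0$ for small $\beta$, because $R'$ is a polynomial that is positive on $(0,1)$. Choose $T>0$ with $\E e^{-\lo T}\le\beta$, and then $\varepsilon>0$ with
\begin{equation}\label{eq:eps}
\varepsilon\,\omega(1)T^2<\int_0^Tt^2e^{-\bar yt}R'(B)|B'|\,dt .
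\end{equation}
These choices do not depend on $\ty$.

Let $\ty$ be as in the statement. Put $\varphi=B-\tB$, $\Delta=\E(\ty-y)^2$ and
\[
A(t)=\E[t(\ty-y)e^{-yt}]-\varphi(t),\qquad \tilde A(t)=\E[t(y-\ty)e^{-\ty t}]+\varphi(t).
\]
Taylor's formula for $s\mapsto e^{-st}$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:early}
\min(A,\tilde A)\ge\tfrac12t^2e^{-\bar yt}\Delta,\qquad \varphi^2\le t^2\varepsilon\Delta .
\end{equation}
As in \eqref{eq:jensen}, $A\ge B\log(B/\tB)-B+\tB$, and symmetrically for $\tilde A$. For $t\ge T$ we have $B,\tB\le\beta$, so Taylor's formula for $x\log x$ gives
\begin{equation}\label{eq:late}
\min(A,\tilde A)\ge\frac{\varphi^2}{2\beta}\qquad(t\ge T).
\end{equation}

Write $R(B)-R(\tB)=\rho\varphi$, where $\rho=\int_0^1R'(\lambda B+(1-\lambda)\tB)\,d\lambda$. Taking expectations in \eqref{eq:co}, as in the derivation of \eqref{eq:sym1}, we obtain
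\[
\int_0^\infty\bigl(R'(B)|B'|A+R'(\tB)|\tB'|\tilde A-(\rho\varphi)'\varphi\bigr)\,dt\le0 .
\]
Since $\varphi(0)=\varphi(\infty)=0$, integration by parts turns this into
\begin{equation}\label{eq:energy}
\int_0^\infty\bigl(R'(B)|B'|A+R'(\tB)|\tB'|\tilde A-\tfrac12\rho'\varphi^2\bigr)\,dt\le0 .
\end{equation}
Differentiating $\rho$ gives $\rho'\le\frac12\omega(\max(B,\tB))\,(|B'|+|\tB'|)$. By \eqref{eq:beta} and \eqref{eq:late}, the integrand in \eqref{eq:energy} is nonnegative for $t\ge T$. By \eqref{eq:early} and $\int_0^\infty(|B'|+|\tB'|)\,dt=2$, its integral over $[0,T]$ is at least
\[
\frac\Delta2\Bigl(\int_0^Tt^2e^{-\bar yt}R'(B)|B'|\,dt-\varepsilon\,\omega(1)T^2\Bigr).
\]
By \eqref{eq:eps}, $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
We use two elementary facts. First, suppose that laws on $(0,\bar y]$ converge weakly to a law on $(0,\bar y]$. Their Laplace transforms converge pointwise, and hence so do their cutoffs. Since $\tau e^{-s\tau}\le1/s$, the marginal returns \eqref{eq:M} converge on $(0,\infty)$. By monotonicity, they converge locally uniformly.

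Second, let $F$ be continuous and strictly decreasing on $(0,\infty)$, let $\lambda$ be real, and let $0<a\le b$. There is a unique $x=\pi(F,\lambda,a,b)$ in $[a,b]$ such that $(F(x)-\lambda)(x'-x)\le0$ for all $x'\in[a,b]$. It is the maximizer on $[a,b]$ of a primitive of $F-\lambda$. It depends continuously on $(F,\lambda,a,b)$, with locally uniform convergence for $F$. Adding two defining inequalities shows that
\begin{equation}\label{eq:pi}
(\tilde x-x)\bigl(\tilde F(\tilde x)-F(x)\bigr)\ge0\quad\text{if } x=\pi(F,\lambda,a,b)\text{ and }\tilde x=\pi(\tilde F,\lambda,a,b).
\end{equation}

Now suppose that \eqref{eq:co} holds and $\Pr(y\ne\ty)>0$. After a change on a null set, \eqref{eq:co} holds everywhere. If $B\equiv\tB$, then $M=\tM$ is strictly decreasing, which contradicts \eqref{eq:co}. Hence $\kappa=\kappa(y,\ty)>0$. Put $\lo=\min(y,\ty)$, $\hi=\max(y,\ty)$ and $\lambda=M(y)$, all of which are functions of $\theta$. By \eqref{eq:co},
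\begin{equation}\label{eq:both}
y=\pi(M,\lambda,\lo,\hi),\qquad \ty=\pi(\tM,\lambda,\lo,\hi).
\end{equation}

\medskip\noindent\emph{Step 1: finite approximations.}
Let $\varepsilon$ be the smaller of the constants that Lemma~\ref{lem:small} gives for $(\lo,y)$ and for $(\lo,\ty)$. For $\gamma>0$, partition the types into
\[
\Theta_0=\{\lo=\hi\},\qquad \Theta_1=\{\lo\ge\gamma,\ \hi-\lo\ge\gamma\},\qquad \Theta_2=\Theta\setminus(\Theta_0\cup\Theta_1).
\]
As $\gamma\downarrow0$, the set $\Theta_2$ decreases to the empty set. Fix $\gamma$ with $\Pr(\Theta_1)>0$ and $\Pr(\Theta_2)\le\varepsilon$.

Let $[x]_N$ denote $x$ rounded up to a multiple of $\bar y/N$. Let $\lambda_N$ be measurable functions with finitely many values that converge pointwise to $\lambda$. We define a random variable $y_N$ with finitely many values by
\[
y_N=[y]_N\ \text{ on }\Theta_0\cup\Theta_1,\qquad
y_N=\pi\bigl(M_{y_N},\lambda_N,[\lo]_N,[\hi]_N\bigr)\ \text{ on }\Theta_2 .
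\]
The second condition is a fixed-point equation. It has one unknown for each of the finitely many values of $(\lambda_N,[\lo]_N,[\hi]_N)$ on $\Theta_2$, and that unknown ranges over the interval from $[\lo]_N$ to $[\hi]_N$. The map is continuous by the two facts above, so Brouwer's theorem gives a solution. Define $\ty_N$ in the same way, with $[\ty]_N$ on $\Theta_0\cup\Theta_1$ and with $M_{\ty_N}$ in place of $M_{y_N}$.

\medskip\noindent\emph{Step 2: convergence.}
Since $0<\lo\le y_N\le\bar y$, the laws of $y_N$ converge weakly along a subsequence to a law $\nu$ on $(0,\bar y]$. Along this subsequence, $y_N$ converges pointwise to the random variable $z$ that equals $y$ off $\Theta_2$ and $\pi(M_\nu,\lambda,\lo,\hi)$ on $\Theta_2$. Hence $\nu$ is the law of $z$. By \eqref{eq:pi} and \eqref{eq:both}, $(z-y)(M_z(z)-M(y))\ge0$. Lemma~\ref{lem:small} gives $z=y$ almost surely.

The same argument applies to $\ty_N$ along a further subsequence. Thus $M_{y_N}\to M$ and $M_{\ty_N}\to\tM$ uniformly on $[\gamma,\bar y]$. The cutoffs converge pointwise, so Fatou's lemma gives $\kappa(y_N,\ty_N)\ge\kappa/2$ for large $N$.

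\medskip\noindent\emph{Step 3: contradiction.}
Let $X_N=(\ty_N-y_N)\bigl(M_{\ty_N}(\ty_N)-M_{y_N}(y_N)\bigr)$. On $\Theta_0$, we have $y_N=\ty_N$. On $\Theta_2$, we have $X_N\ge0$ by \eqref{eq:pi}. On $\Theta_1$, $X_N$ converges uniformly to the nonnegative left side of \eqref{eq:co}, while $|\ty_N-y_N|\ge\gamma/2$ for large $N$. For large $N$, therefore, $\Pr(y_N\ne\ty_N)>0$ and
\[
X_N>-\kappa(y_N,\ty_N)\,(\ty_N-y_N)^2\quad\text{wherever }y_N\ne\ty_N .
\]
This contradicts Proposition~\ref{prop:finite}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tight}}

\begin{proof}
Take $y$ and $\ty$ from Section~\ref{sec:example}. For fixed $t>0$, as $L\to\infty$,
\[
B(t/L^2)\to\frac{e^{-t}+2}{3},\qquad B(t/L)\to\frac{e^{-t}+1}{3},\qquad B(t)\to\frac{e^{-t}}{3}.
\]
The quantities $\tB(t/(2L^2))$, $\tB(2t/L)$ and $\tB(t/4)$ have the same respective limits. These limits are strictly decreasing and equal $5/6$, $1/2$ and $1/6$ at $t=\log2$, which gives the cutoffs in Table~\ref{tab}.

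The return factor is $(\ttau/\tau)\exp(y\tau-\ty\ttau)$. In the first two rows of the table, the exponent tends to $0$. In the third, it equals $L^2(\tau-2\ttau)$ and tends to infinity. Let $u_\theta$ be the share paired with type $\theta$ in the table. We can thus fix $L$ so large that, for each of the three types,
\[
(\ty-y)\bigl(\ttau(u_\theta)e^{-\ty\ttau(u_\theta)}-\tau(u_\theta)e^{-y\tau(u_\theta)}\bigr)>0 .
\]

Let type $\theta$ value each of the first $n(1-u_\theta)$ ranks at $1$ and the other ranks at $0$. Her marginal returns $M_\theta$ and $\tM_\theta$ are given by \eqref{eq:M}, with $dR$ the $\mathrm{Beta}(nu_\theta,n(1-u_\theta))$ distribution. This distribution concentrates at $u_\theta$, and the integrands are bounded and continuous. For large $n$, therefore, $(\ty-y)(\tM_\theta(\ty)-M_\theta(y))>0$ for each type.

It follows that there is a positive, continuous, nondecreasing function through the two points $(y(\theta),M_\theta(y(\theta)))$ and $(\ty(\theta),\tM_\theta(\ty(\theta)))$. Take it as the marginal cost of type $\theta$. Both $y$ and $\ty$ then satisfy the first-order conditions of all types. Against rivals with positive outputs, payoffs are continuous and concave in own output. Hence both strategies are symmetric equilibria.
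\end{proof}

\end{document}
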